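# A short proof that translation equivalence is decidable in a free group of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of D. Lee's theorem that one can decide whether two elements of the free group $F_2$ have equal cyclic lengths under all automorphisms. The proof cuts a cyclic word at its changes of sign and forgets the content of every piece that involves both generators. It lowers the bound in Lee's algorithm from $2\|u\|+3$ to $2\|u\|+1$, and it also yields a polynomial-time algorithm.

## 1. Introduction

Let $F_2$ be the free group with basis $\{x,y\}$. For $w\in F_2$, we write $[w]$ for the cyclically reduced word conjugate to $w$, read cyclically. Its length $\|w\|$ is the *cyclic length* of $w$. The following notion, which makes sense in any rank, is due to Kapovich, Levitt, Schupp and Shpilrain [4].

**Definition 1.1** [4, Corollary 1.4]. Elements $u,v\in F_2$ are *translation equivalent* if $\|\phi(u)\|=\|\phi(v)\|$ for all $\phi\in\operatorname{Aut}(F_2)$.

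Whether this relation is decidable was asked in [4, Problem 8.1], and it is problem F38a in the online version of [2]. Lee [5] settled the case of rank two, and later treated bounded translation equivalence by the same method [6]. The recent survey [8] records no further progress. Our aim is to give a simpler proof of Lee's theorem.

**Theorem 1.2.** *Translation equivalence in $F_2$ is algorithmically decidable.*

More precisely, let
$$\sigma:\ x\mapsto xy,\ \ y\mapsto y, \qquad\qquad \tau:\ x\mapsto x,\ \ y\mapsto yx.$$
We prove that the following procedure is correct.

**Algorithm.** *Given $u,v\in F_2$, let $\Omega$ be the finite set of products of at most $2\|u\|+1$ factors, taken either all from $\{\sigma,\tau\}$ or all from $\{\sigma^{-1},\tau^{-1}\}$. The empty product is included. Declare $u$ and $v$ translation equivalent exactly when $\|\psi(u)\|=\|\psi(v)\|$ for all $\psi\in\Omega$.*

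The algorithm of [5] is the same test with $2\|u\|+3$ factors, so its correctness follows as well.

The growth of $\|w\|$ under $\sigma$ and $\tau$ is governed by the number of sign changes in $[w]$. We read this number from a coarse description of $w$, called its *pattern*. The pattern of $w$ determines those of $\sigma(w)$ and $\tau(w)$, and it changes at most $\|w\|$ times under any sequence of these two automorphisms. Deleting the steps at which nothing changes then bounds the length of a shortest counterexample. This replaces the analysis of subwords and the division into cases in [5, Section 3].

Several ingredients have earlier sources. The reduction to products of $\sigma$ and $\tau$ and the one-step length formula are standard, and both are used in [5]. Lemma 2.3(ii) below descends from Lee's observation that "proper cancellation" uses up letters of the original word [5, Lemma 2.5]. Counting sign changes amounts to counting illegal turns in the sense of [3]. Silva and Weil [9] obtain finite-state descriptions of orbits in $F_2$ by following the sources and sinks of Stallings graphs and truncating the graphs, which is close in spirit to our use of patterns. For a curve-counting problem, Baroni, Fisac and Liu [1] use a different decreasing complexity to bring the images of a word under positive automorphisms into a stable form.

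None of these results is assumed here. The only result we quote is Nielsen's theorem that *an automorphism of $F_2$ acting trivially on the abelianization $\mathbb Z^2$ is inner* [7, Proposition I.4.5].

## 2. Preliminary Lemmas

A *chain of length $m\ge 0$* is a product $\alpha_m\cdots\alpha_1$ with each $\alpha_i\in\{\sigma,\tau\}$, where $\alpha_1$ is applied first. Let $\iota$ be the automorphism that fixes $x$ and inverts $y$.

**Lemma 2.1.** *For every $\phi\in\operatorname{Aut}(F_2)$ there are a chain $\psi$ and $e\in\{0,1\}$ such that $\|\phi(w)\|=\|\psi\iota^e(w)\|$ for all $w\in F_2$.*

*Proof.* Let $M=\begin{pmatrix}p&q\\ r&s\end{pmatrix}$ be the matrix of $\phi$ on $\mathbb Z^2$, its columns being the images of $x$ and $y$. The integers $ps$ and $qr$ differ by $1$, so $(pq)(rs)\ge0$. Replacing $\phi$ by $\phi\iota$ if necessary, we may assume that $pq\ge0$ and $rs\ge 0$. Composing $\phi$ on the left with inversions or the interchange of the generators negates or interchanges the rows of $M$, and does not affect $\|\phi(w)\|$. So we may assume that $M$ is nonnegative with determinant $1$.

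If neither column of $M$ is entrywise at least the other, then $p>q$ and $s>r$, since $\det M>0$. Then $1=ps-qr\ge q+r+1$, which forces $M=I$. Otherwise, subtracting the smaller column from the larger gives $M=M_1E$, where $E$ is the matrix of $\sigma$ or $\tau$, and $M_1$ is nonnegative with determinant $1$ and a smaller sum of entries. By induction, $M$ is the matrix of a chain $\psi$. By Nielsen's theorem, $\phi$ and $\psi$ differ by an inner automorphism. $\square$

A word is *positive* if it contains neither $x^{-1}$ nor $y^{-1}$. If $[w]$ has letters of both signs, cutting it at the changes of sign gives
$$[w]=P_1Q_1^{-1}\cdots P_cQ_c^{-1},$$
where the $P_i$ and $Q_i$ are nonempty positive words. We call $P_1,Q_1,\dots,P_c,Q_c$, in this cyclic order, the *runs* of $w$, and we put $c(w)=c$. If $[w]$ does not have letters of both signs, then $w$ has no runs and $c(w)=0$. We write $|w|_x$ and $|w|_y$ for the numbers of letters $x^{\pm1}$ and $y^{\pm1}$ in $[w]$.

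For a nonempty positive word $R$, the word $\sigma(R)$ ends in $y$. Define the positive word $R'$ by $\sigma(R)=R'y$. Then
$$|R'|_x=|R|_x,\qquad |R'|_y=|R|_x+|R|_y-1. \tag{2.1}$$

**Lemma 2.2.** *If $c(w)>0$, then $[\sigma(w)]=P_1'(Q_1')^{-1}\cdots P_c'(Q_c')^{-1}$, and this word is cyclically reduced as written. For every $w\in F_2$,*
$$
\begin{aligned}
|\sigma(w)|_x&=|w|_x, &\qquad |\sigma(w)|_y&=\|w\|-2c(w),\\
|\tau(w)|_y&=|w|_y, &\qquad |\tau(w)|_x&=\|w\|-2c(w).
\end{aligned}\tag{2.2}
$$

*Proof.* Since $\sigma(P_iQ_i^{-1})=P_i'(Q_i')^{-1}$, the displayed word is conjugate to $\sigma(w)$. If $R=y$, then $R'$ is empty. Otherwise $R'$ is nonempty and has the same first letter and the same last letter as $R$. Hence neighbouring nonempty factors do not cancel. Two neighbouring runs cannot both equal $y$, because $[w]$ is cyclically reduced. So the factors on either side of an empty factor are nonempty. They have the same sign, so they do not cancel either.

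Summing (2.1) over the $2c(w)$ runs gives the first line of (2.2). If $c(w)=0$, that line holds because no cancellation occurs. The second line follows by interchanging $x$ and $y$, which interchanges $\sigma$ and $\tau$. $\square$

Call a run *pure* if it is a power of $x$ or of $y$, and *mixed* otherwise. The *pattern* of $w$ is the cyclic sequence of its runs, with every mixed run replaced by the symbol $*$. It has $2c(w)$ entries. The *weight* $\mu(w)$ is the total length of the pure runs. Thus the pattern determines both $c(w)$ and $\mu(w)$, and $0\le\mu(w)\le\|w\|$.

For example, $w=x^2y^{-1}xy^{-2}$ has pattern $(x^2,y,x,y^2)$ and weight $6$, while $\sigma(w)=xyx^2y^{-1}$ has pattern $(*,y)$ and weight $1$.

**Lemma 2.3.** *Let $\alpha\in\{\sigma,\tau\}$ and $w\in F_2$.*

(i) *The pattern of $\alpha(w)$ is determined by $\alpha$ and the pattern of $w$.*

(ii) *Either $\alpha(w)$ and $w$ have the same pattern, or $\mu(\alpha(w))<\mu(w)$.*

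*Proof.* By symmetry we may take $\alpha=\sigma$. If $w$ has no runs, then neither has $\sigma(w)$. Otherwise, by (2.1), the map $R\mapsto R'$ acts on the entries of the pattern by the rules
$$*\mapsto *,\qquad x\mapsto x,\qquad x^k\mapsto *\ \ (k\ge2),\qquad y^k\mapsto y^{k-1}\ \ (k\ge1). \tag{2.3}$$
By Lemma 2.2, the pattern of $\sigma(w)$ is then obtained by deleting each empty entry and joining its two neighbours. (If every second entry is deleted, only one sign remains and the new pattern is empty.) Joining powers of one letter adds their exponents, and joining anything else gives $*$. This proves (i).

If all entries of the pattern of $w$ are $*$ or $x$, then (2.3) changes nothing and nothing is joined. If there is any other entry, then (2.3) lowers the weight, and joining cannot raise it. This proves (ii). $\square$

## 3. Proof of Theorem 1.2

The main step is the following statement.

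> $(\dagger)$ *If $\|\psi(u)\|=\|\psi(v)\|$ for all chains $\psi$ of length at most $2\|u\|+1$, then $\|\psi(u)\|=\|\psi(v)\|$ for all chains $\psi$.*

Assume the hypothesis of $(\dagger)$. In particular, $\|u\|=\|v\|$. By (2.2), every $w\in F_2$ satisfies
$$\|\sigma(w)\|-\|\tau(w)\|=|w|_x-|w|_y,\qquad \|\sigma(w)\|+\|\tau(w)\|=3\|w\|-4c(w).$$
So the three numbers $\|w\|$, $\|\sigma(w)\|$, $\|\tau(w)\|$ determine $|w|_x$, $|w|_y$ and $c(w)$. It follows that
$$|u|_x=|v|_x,\quad |u|_y=|v|_y,\quad\text{and}\quad c(\psi(u))=c(\psi(v))\ \text{ for all chains $\psi$ of length at most } 2\|u\|. \tag{3.1}$$

**Claim.** *We have $c(\psi(u))=c(\psi(v))$ for every chain $\psi$.*

*Proof of Claim.* Suppose not, and let $\psi=\alpha_m\cdots\alpha_1$ be a shortest counterexample. Apply its factors one at a time to $u$ and to $v$.

If some step changed neither of the two patterns, we could omit it. By Lemma 2.3(i), the final patterns, and hence the final values of $c$, would stay the same, and we would have a shorter counterexample. So every step changes at least one of the two patterns. By Lemma 2.3(ii), every step therefore lowers the sum of the two weights. Hence
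$$m\le\mu(u)+\mu(v)\le2\|u\|,$$
contrary to (3.1). $\square$

Starting from (3.1), the Claim and (2.2) give, by induction on the length of $\psi$,
$$|\psi(u)|_x=|\psi(v)|_x\quad\text{and}\quad|\psi(u)|_y=|\psi(v)|_y$$
for every chain $\psi$. Adding these equalities proves $(\dagger)$.

We now verify the Algorithm. Translation equivalent elements clearly pass its test. For the converse, note that $\iota\sigma\iota=\sigma^{-1}$, and that $\iota\tau\iota$, which fixes $x$ and sends $y$ to $x^{-1}y$, differs from $\tau^{-1}$ by an inner automorphism. So for every chain $\psi=\alpha_m\cdots\alpha_1$ and every $w\in F_2$,
$$\|\psi\iota(w)\|=\|\iota\psi\iota(w)\|=\|\alpha_m^{-1}\cdots\alpha_1^{-1}(w)\|.$$
Thus if $u$ and $v$ pass the test, both pairs $(u,v)$ and $(\iota(u),\iota(v))$ satisfy the hypothesis of $(\dagger)$. By $(\dagger)$ and Lemma 2.1, $u$ and $v$ are translation equivalent. This proves Theorem 1.2. $\square$

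The set $\Omega$ has exponential size, but patterns allow us to avoid most of it.

**Corollary 3.1.** *Translation equivalence in $F_2$ is decidable in polynomial time.*

*Proof.* We may assume that $\|u\|=\|v\|=n$. By the proof above, $u$ and $v$ are translation equivalent if and only if (3.1) holds for both $(u,v)$ and $(\iota(u),\iota(v))$. So it suffices to check (3.1) in polynomial time.

Compute the pairs of patterns of $\psi(u)$ and $\psi(v)$ for chains $\psi$ of length $0,1,\dots,2n$ in turn, using the rules in the proof of Lemma 2.3. Do not extend a chain once both weights are zero, since by Lemma 2.3(ii) the patterns never change again.

By (2.3) and its counterpart for $\tau$, a run $y^k$ of $w$ contributes at most $k-1$ to $\mu(\sigma(w))$ and at most $1$ to $\mu(\tau(w))$. The symmetric statement holds for a run $x^k$, and mixed runs contribute nothing. Hence
$$\mu(\sigma(w))+\mu(\tau(w))\le\mu(w).$$
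The sum of $\mu(\psi(u))+\mu(\psi(v))$ over all chains $\psi$ of a given length is therefore at most $2n$. So at most $2n$ chains of each length are extended, and $O(n^2)$ patterns are computed in all. Each has at most $n$ entries and weight at most $n$, so the whole computation takes polynomial time. $\square$
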